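\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\dv}{div}
\newcommand{\na}{\nabla}
\newcommand{\te}{\theta}
\newcommand{\ve}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\p}{\partial}

\title{Global existence of large classical solutions to the three-dimensional heat-conducting quantum Navier--Stokes equations\\ with degenerate viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the compressible quantum Navier--Stokes equations for a heat-conducting ideal polytropic gas on the three-dimensional torus. The viscosity is proportional to the density, the dispersive and viscosity coefficients are equal, and the heat conductivity is bounded below by a multiple of $\te^b$ with $b\ge1$. We prove that arbitrarily large smooth data with positive density and temperature generate a unique global classical solution. No symmetry, no auxiliary pressure and no restriction on the adiabatic exponent is needed. If the conductivity does not degenerate at zero temperature, then the density is bounded above and below uniformly in time, and the solution converges exponentially to equilibrium. The corresponding large data theory was known for barotropic flows. The main step is a bound for the temperature which uses no lower bound on the density. Vacuum is then excluded by the exponential integrability of $\na\log\rho$ with respect to the mass.
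\end{abstract}

\noindent Keywords: compressible quantum Navier--Stokes equations; heat conduction; global classical solutions; large data; degenerate viscosity.

\noindent Math Subject Classification: 35Q35; 76N10

\section{Introduction}

The motion of a viscous heat-conducting ideal gas with quantum (Bohm) capillarity is governed by
\begin{equation}\label{sys}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\[1mm]
(\rho u)_t+\dv(\rho u\otimes u)-2\nu\dv(\rho\D u)+\na P-2\kappa^2\rho\na\Big(\dfrac{\Delta\sqrt\rho}{\sqrt\rho}\Big)=0,\\[2mm]
c_v\big((\rho\te)_t+\dv(\rho u\te)\big)+P\dv u=\dv(k\na\te)+2\nu\rho|\D u|^2 .
\end{cases}
\end{equation}
The unknowns $\rho$, $u$ and $\te$ are the density, the velocity and the absolute temperature. We write $\D u=\frac12(\na u+(\na u)^{\rm tr})$, and the pressure is $P=R\rho\te$. The constants $\nu,\kappa,R,c_v$ are positive. The heat conductivity $k=k(\rho,\te)$ is a smooth function on $(0,\infty)^2$ such that
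\begin{equation}\label{k1}
k(\rho,\te)\ge k_0\te^b\qquad\text{for some constants }k_0>0,\ b\ge1 .
\end{equation}
We work on $\Omega=\mathbb T^3=\mathbb R^3/\mathbb Z^3$, with initial data
\begin{equation}\label{ini}
(\rho,u,\te)(x,0)=(\rho_0,u_0,\te_0)(x).
\end{equation}

System \eqref{sys} is the Navier--Stokes--Korteweg system of Dunn--Serrin \cite{DS} with shear viscosity $\nu\rho$ and capillarity $\kappa^2/\rho$. It conserves the total energy and has nonnegative entropy production; see \eqref{en} and \eqref{entr}. If the third equation is dropped and $P=\rho^\gamma$, it becomes the barotropic quantum Navier--Stokes (QNS) system derived in \cite{BM}.

The large data theory of the barotropic system began with weak solutions, built on the entropy of Bresch--Desjardins \cite{BD03}. J\"ungel \cite{Ju} used a weak formulation with test functions $\rho\phi$. Finite energy weak solutions were obtained by Vasseur--Yu \cite{VY1} in the presence of damping, and by Antonelli--Spirito \cite{AS} and L\"u--Zhang--Zhong \cite{LZZ} under restrictions on $\kappa/\nu$. Lacroix-Violet--Vasseur \cite{LV} imposed no such restriction. For $\kappa=0$, see Li--Xin \cite{LX} and Vasseur--Yu \cite{VY2}. These theories allow vacuum, and they do not decide whether smooth solutions stay smooth.

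For $\kappa=\nu$ the latter question was recently answered. Following ideas of Haspot \cite{Ha17}, Huang--Meng--Zhang \cite{HMZ} obtained global strong solutions with large data on $\mathbb T^2$ for $\gamma\ge1$, and on $\mathbb T^3$ for $1\le\gamma<7/3$. Later works treat the whole space with $\gamma<8/3$ \cite{HGL,GHL}, bounded domains \cite{LLZ}, the Poisson coupling \cite{HZ}, sublinear viscosities \cite{GHMZ}, and the large-time behavior \cite{HM}. All of them concern barotropic fluids.

Much less is known when the temperature is an unknown. Without capillarity, global smooth solutions are known for large data in one dimension \cite{KS}, and in three dimensions for small perturbations or small energy \cite{MN,HL}. The multi-dimensional large data results of Feireisl \cite{Fe} and Bresch--Desjardins \cite{BD07} give weak solutions. They assume a conductivity growing at least like $\te^2$, and they add an elastic or a cold component to the pressure. For non-isothermal Korteweg fluids there are local and small data results \cite{HaLi,Ha09,Ko}, and large data results in one dimension \cite{CHZ}. We know of no global regularity theorem for a heat-conducting ideal gas in two or three dimensions, with or without capillarity, that allows arbitrary large data without symmetry. The purpose of this paper is to prove such a theorem.

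We use the following notation. Set $\int f\,dx=\int_\Omega f\,dx$, $L^p=L^p(\Omega)$, $H^m=H^m(\Omega)$ and $Q_T=\Omega\times(0,T)$. Repeated indices are summed, and
\[
\dot f=f_t+u\cdot\na f,\qquad \|f\|_{p,\rho}=\Big(\int\rho|f|^pdx\Big)^{1/p}.
\]
The spaces $C^{m+\alpha,(m+\alpha)/2}$ and $W^{2,1}_q$ are the parabolic H\"older and Sobolev spaces of \cite{LSU}. We fix $\alpha\in(0,1)$ and assume
\begin{equation}\label{data}
\rho_0\in C^{3+\alpha}(\Omega),\qquad u_0,\te_0\in C^{2+\alpha}(\Omega),\qquad \min\rho_0>0,\quad\min\te_0>0 .
\end{equation}
The initial mass and energy are
\[
M=\int\rho_0dx,\qquad E=\int\Big(\frac12\rho_0|u_0|^2+c_v\rho_0\te_0+2\kappa^2|\na\sqrt{\rho_0}|^2\Big)dx .
\]

\begin{definition}
A solution $(\rho,u,\te)$ of \eqref{sys}, \eqref{ini} is \emph{classical} on $[0,T]$ if $\rho$ and $\te$ are positive on $\overline{Q_T}$ and $\rho,\na\rho,u,\te\in C^{2+\alpha,1+\alpha/2}(\overline{Q_T})$.
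\end{definition}

The main result is the following.

\begin{theorem}\label{th1}
Let $\kappa=\nu$, and assume \eqref{k1} and \eqref{data}. Then \eqref{sys}, \eqref{ini} has a unique solution which is classical on $[0,T]$ for every $T>0$. It is $C^\infty$ for $t>0$. In particular, for every $T>0$ there is a constant $C(T)$ such that
\[
C(T)^{-1}\le\rho\le C(T),\qquad C(T)^{-1}\le\te\le C(T)\qquad\text{on }\overline{Q_T}.
\]
\end{theorem}

\begin{remark}
The adiabatic exponent $\gamma=1+R/c_v$ is any number in $(1,\infty)$. Condition \eqref{k1} holds for $k=\te^b$, $k=1+\te^b$ and $k=(1+\rho)(1+\te^b)$ whenever $b\ge1$. It thus covers the conductivities of Maxwell molecules ($b=1$), ionized gases ($b=5/2$) and radiative transfer ($b=3$), and the growth rates assumed in \cite{Fe,BD07}. Data with $u_{0,3}=0$ that do not depend on $x_3$ give the same theorem on $\mathbb T^2$.
\end{remark}

The second result describes the solution for large times.

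\begin{theorem}\label{th2}
In Theorem \ref{th1}, assume in addition that $k(\rho,\te)\ge k_0(1+\te)$. Set
\[
\bar u=\frac1M\int\rho_0u_0dx,\qquad\bar\te=\frac{E-\frac12M|\bar u|^2}{c_vM}.
\]
Then there are constants $C,\lambda>0$, independent of time, such that $C^{-1}\le\rho\le C$ on $\Omega\times[0,\infty)$ and
\[
\|\rho(t)-M\|_{H^2}+\|u(t)-\bar u\|_{H^1}+\|\te(t)-\bar\te\|_{L^2}\le Ce^{-\lambda t}\qquad(t\ge0).
\]
\end{theorem}

\begin{remark}
The relation $\kappa=\nu$ is essential in our proof, as it is in \cite{HMZ}. We do not settle global regularity for $\kappa<\nu$, which includes the range $11\kappa\le\nu$ of \cite{LZZ}. Nor do we treat constant conductivity.
\end{remark}

Let us describe the proof. When $\kappa=\nu$, the effective velocity $v=u+\nu\na\log\rho$ of \cite{BD03,Ju} solves a diagonal parabolic equation forced by $\na P$. Its moments $\int\rho|v|^pdx$ can therefore be estimated, as in \cite{MV,Ha17,HMZ}. For barotropic flows, an upper bound on $\rho$ controls $P/\rho$ and hence all these moments. Here $P/\rho=R\te$, and $\te$ is driven by the heating $\rho|\D u|^2$. This term contains second derivatives of $\log\rho$, and the basic estimates place it only in $L^1$. Moreover, the lower bound on $\rho$ needs an upper bound on $\te$. So the heating has to be estimated while the equations may still degenerate.

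We overcome this in three steps. First, we estimate the moments of the pair $V=(v,\na\log\rho)$ with explicit dependence on $p$ (Lemma \ref{l-mom}). Second, we apply the $L^q$ theory of the heat equation to $\rho^a$ and $\rho^av$ (Lemma \ref{l-grad}). With $a=1/2$, the weight of the heating, this starts an iteration in which the integrability of $\te$, $V$ and $\sqrt\rho\,\na V$ improve one another. With $a=1/4$, it shows that the heating is $\sqrt\rho$ times a function lying in every $L^q$. The spare factor $\sqrt\rho$ compensates for the degenerate time derivative in a De Giorgi argument, and we obtain $\te\le C$. Third, this bound gives $\|\na\log\rho\|_{p,\rho}\le Cp$ for all $p$, which excludes vacuum. That exponential integrability of a logarithmic derivative forces positivity is known in probability theory \cite{SW,BKR}; we include a short quantitative proof. This step replaces the Moser and De Giorgi iterations used for the lower bound in \cite{HMZ}.

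Section 2 contains the pointwise bounds for the density and the temperature, and Section 3 the estimates of higher order. Theorems \ref{th1} and \ref{th2} are proved in Sections 4 and 5.

\section{A priori estimates}

Let $\kappa=\nu$. The substitution $(\rho,u,\te)(x,t)=(\tilde\rho,\nu\tilde u,\nu^2\tilde\te/R)(x,\nu t)$ changes only $c_v$ and $k$, and it preserves the form of our hypotheses. We may therefore assume $\nu=\kappa=R=1$. Set
\[
z=\na\log\rho,\qquad v=u+z,\qquad V=(v,z),\qquad w=(1+|V|^2)^{1/2}.
\]
Differentiating the continuity equation gives
\begin{equation}\label{zdot}
\rho\dot z_i=-\p_j(\rho\,\p_iu_j).
\end{equation}
Since $2\rho\na(\Delta\sqrt\rho/\sqrt\rho)=\dv(\rho\na z)$ and $\p_iz_j=\p_jz_i$, it follows from \eqref{sys} and \eqref{zdot} that
\begin{equation}\label{div}
\begin{cases}
\rho\dot v_i=\p_j(\rho\,\p_jv_i)-\p_i(\rho\te),\\
\rho\dot z_i=\p_j(\rho\,\p_jz_i)-\p_j(\rho\,\p_iv_j),\\
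c_v\rho\dot\te-\dv(k\na\te)=2\rho|\D u|^2-\rho\te\dv u .
\end{cases}
\end{equation}
In non-divergence form we have
\begin{equation}\label{nondiv}
\begin{cases}
(\p_t-\Delta)\log\rho=|z|^2-v\cdot z-\dv v,\\
v_t-\Delta v=(2z-v)\cdot\na v-\na\te-\te z,\\
z_t-\Delta z+\na\dv v=\na(|z|^2-v\cdot z).
\end{cases}
\end{equation}
Because $|\dv u|\le\sqrt3|\D u|$, the source in the temperature equation satisfies
\begin{equation}\label{src}
-\frac38\rho\te^2\le2\rho|\D u|^2-\rho\te\dv u\le Cg,\qquad g:=\rho\big(|\na V|^2+\te^2\big).
\end{equation}

In Sections 2 and 3 we fix $T_0<\infty$ and a classical solution on $[0,T]$, where $T\le T_0$. The letter $C$ denotes constants depending on the initial data, $c_v$, $k$, $T_0$ and the exponents in use, but not on $T$. The letter $C_0$ denotes constants depending only on $M$, $E$, $c_v$ and the exponents in use.

We begin with the consequences of the conservation laws and the minimum principle.

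\begin{lemma}\label{l-en}
For $0\le t\le T$,
\begin{equation}\label{en}
\int\rho\,dx=M,\qquad\int\rho\Big(\frac12|u|^2+\frac12|z|^2+c_v\te\Big)dx=E,\qquad\|\rho\|_{L^3}\le C_0 .
\end{equation}
For all $\phi\in H^1$ and $\sigma\ge1$,
\begin{equation}\label{poi}
\|\phi\|_{L^6}^2\le C_0\big(\|\na\phi\|_{L^2}^2+\|\phi\|_{2,\rho}^2\big),\qquad
\|\te\|_{L^{3\sigma}}^\sigma\le C_0\big(1+\|\na\te^{\sigma/2}\|_{L^2}^2\big).
\end{equation}
Moreover, there are constants $\te_*,k_1>0$, independent of $T$, such that
\begin{equation}\label{k2}
\te\ge\te_*,\qquad k\ge k_1\te\qquad\text{on }Q_T .
\end{equation}
\end{lemma}

\begin{proof}
Multiply the momentum equation by $u$ and \eqref{zdot} by $z$. The terms $\int\rho\na z:\na u\,dx$ cancel, and
\begin{equation}\label{kin}
\frac12\frac d{dt}\int\rho(|u|^2+|z|^2)dx+2\int\rho|\D u|^2dx=\int\rho\te\dv u\,dx .
\end{equation}
Adding the integral of $\eqref{div}_3$ gives the conservation of energy. Thus $\sqrt\rho$ is bounded in $H^1\subset L^6$, and \eqref{en} follows.

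Let $G=\{x:\rho(x,t)\ge M/2\}$. Then $M/2\le\int_G\rho\,dx\le C_0|G|^{2/3}$, so $|G|\ge C_0^{-1}$. By \eqref{en} and Chebyshev's inequality, $\te\le C_0$ on a set $G'\subset G$ with $|G'|\ge|G|/2$. Both estimates in \eqref{poi} follow from the Poincar\'e--Sobolev inequality
\[
\|\phi\|_{L^6}\le C_0\big(\|\na\phi\|_{L^2}+\|\phi\|_{L^2(G')}\big).
\]

Finally, by \eqref{src} we may compare $\te$ with the solution of $c_vy'=-\frac38y^2$, $y(0)=\min\te_0$. This gives $\te\ge\te_*:=y(T_0)>0$. By \eqref{k1} we can take $k_1=k_0\te_*^{b-1}$.
\end{proof}

The next estimate uses a negative power of $\te$ as a multiplier, as in \cite{Fe}.

\begin{lemma}\label{l-t1}
For $3/2<\beta<2$,
\begin{equation}\label{t1}
\int_0^T\Big(\|\te\|_{L^{3\beta}}^\beta+\int\rho\te^{\beta+1/2}dx\Big)dt\le C_1(1+T),
\end{equation}
where $C_1$ depends only on $\beta,k_1,M,E,c_v$.
\end{lemma}

\begin{proof}
H\"older's inequality and \eqref{en} give
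\begin{equation}\label{t2}
\|\te\|_{2\beta,\rho}\le C_0\|\te\|_{L^{3\beta}},\qquad
\int\rho\te^{\beta+1/2}dx\le\|\te\|_{1,\rho}^{1/2}\|\te\|_{2\beta,\rho}^\beta\le C_0\|\te\|_{L^{3\beta}}^\beta .
\end{equation}
Multiplying $\eqref{div}_3$ by $\te^{\beta-2}$ and using the lower bound in \eqref{src}, we find
\[
(2-\beta)\int k\te^{\beta-3}|\na\te|^2dx\le\frac{c_v}{\beta-1}\frac d{dt}\int\rho\te^{\beta-1}dx+\frac38\int\rho\te^\beta dx .
\]
By \eqref{k2}, the left side controls $\|\na\te^{\beta/2}\|_{L^2}^2$. By \eqref{en}, $\int\rho\te^{\beta-1}dx\le C_0$. By \eqref{t2} and Young's inequality, $\int\rho\te^\beta dx\le\eta\|\te\|_{L^{3\beta}}^\beta+C_0(\eta)$ for every $\eta>0$. We integrate in time, use \eqref{poi}, and take $\eta$ small.
\end{proof}

We now estimate the moments of $V$. The dependence on $p$ in \eqref{zp} will be decisive in Lemma \ref{l-low}.

\begin{lemma}\label{l-mom}
Let $p\ge2$ and $\Phi=1+|v|^2+\frac1{2p}|z|^2$. Then
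\begin{equation}\label{mom}
\frac1p\frac d{dt}\int\rho\Phi^{p/2}dx+\frac1{8p}\int\rho\Phi^{p/2-1}|\na V|^2dx\le\frac{3p}2\int\rho\te^2\Phi^{p/2-1}dx,
\end{equation}
\begin{equation}\label{zp}
\sup_{0\le t\le T}\|z\|_{p,\rho}^2\le2p\|w(0)\|_{p,\rho_0}^2+6p^2\int_0^T\|\te\|_{p,\rho}^2dt .
\end{equation}
Furthermore, if $\int_0^T\|\te\|_{p,\rho}^2dt\le C$, then
\begin{equation}\label{mom2}
\sup_{0\le t\le T}\int\rho w^pdx+\int_0^T\!\!\int\rho w^{p-2}|\na V|^2dxdt\le C .
\end{equation}
\end{lemma}

\begin{proof}
Put $\ve=1/(2p)$ and $U=(v,\sqrt\ve z)\in\mathbb R^6$, so that $\Phi=1+|U|^2$. The first two equations of \eqref{div} read
\[
\rho\dot U=\p_j\big(\rho(\p_jU+F_j)\big),\qquad F_j=(-\te e_j,-\sqrt\ve\,\na v_j),\qquad\sum_j|F_j|^2=3\te^2+\ve|\na v|^2 .
\]
We have $\p_j(\Phi^{p/2-1}U)=\Phi^{p/2-1}B\p_jU$, where the symmetric matrix $B=I+(p-2)\Phi^{-1}U\otimes U$ satisfies $I\le B\le(p-1)I$. Hence
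\[
\frac1p\frac d{dt}\int\rho\Phi^{p/2}dx=-\int\rho\Phi^{p/2-1}(\p_jU+F_j)\cdot B\p_jU\,dx .
\]
The Cauchy--Schwarz inequality for the form $B$ yields
\[
-(\p_jU+F_j)\cdot B\p_jU\le-\frac12|\na U|^2+\frac{p-1}2\big(3\te^2+\ve|\na v|^2\big)\le-\frac14|\na U|^2+\frac{3p}2\te^2 .
\]
Since $|\na U|^2\ge\ve|\na V|^2$, this proves \eqref{mom}.

Let $Y=(\int\rho\Phi^{p/2}dx)^{2/p}$. By H\"older's inequality, the right side of \eqref{mom} is at most $\frac{3p}2\|\te\|_{p,\rho}^2Y^{p/2-1}$. Therefore $Y'\le3p\|\te\|_{p,\rho}^2$. As $\Phi\le w^2\le2p\Phi$, we obtain \eqref{zp} and the first bound in \eqref{mom2}. The second bound follows by integrating \eqref{mom}.
\end{proof}

Lemmas \ref{l-t1} and \ref{l-mom} already bound the density from above.

\begin{lemma}\label{l-up}
We have $\rho\le C$ on $Q_T$, and
\begin{equation}\label{five}
\sup_{0\le t\le T}\int\rho w^5dx+\int_0^T\Big(\|\te\|_{5,\rho}^2+\int\rho\big(w^3|\na V|^2+\te^{5/2}\big)dx\Big)dt\le C .
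\end{equation}
\end{lemma}

\begin{proof}
Take $\beta=19/10$. By interpolation, \eqref{en} and \eqref{t2},
\[
\|\te\|_{10/3,\rho}^2\le\|\te\|_{1,\rho}^{2-\beta}\|\te\|_{2\beta,\rho}^\beta\le C\|\te\|_{L^{3\beta}}^\beta .
\]
Thus \eqref{t1} shows that \eqref{mom2} holds with $p=10/3$. Since
\begin{equation}\label{root}
\|\na\rho^{1/p}\|_{L^p}=p^{-1}\|z\|_{p,\rho},
\end{equation}
the function $\rho^{3/10}$ is bounded in $W^{1,10/3}\subset L^\infty$. Hence $\rho\le C$.

Consequently $\|\te\|_{3\beta,\rho}\le C\|\te\|_{L^{3\beta}}$ for every $\beta$, and interpolation gives
\[
\|\te\|_{5,\rho}^2\le\|\te\|_{1,\rho}^{2-\beta}\|\te\|_{3\beta,\rho}^\beta\quad\Big(\beta=\frac{29}{15}\Big),\qquad
\int\rho\te^{5/2}dx\le\|\te\|_{1,\rho}^{2/3}\|\te\|_{3\beta,\rho}^\beta\quad\Big(\beta=\frac{11}6\Big).
\]
Both quantities are integrable in time by \eqref{t1}. We conclude by \eqref{mom2} with $p=5$.
\end{proof}

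To estimate the heating we use two standard facts about the heat equation on $Q_T$. Let $1<r\le q<\infty$ and $1/r<1/q+1/5$. Then
\begin{align}
y_t-\Delta y=h\quad&\Longrightarrow\quad\|y\|_{W^{2,1}_q(Q_T)}\le C\big(\|y(0)\|_{C^2}+\|h\|_{L^q(Q_T)}\big),\label{h1}\\
y_t-\Delta y=\dv F+h\quad&\Longrightarrow\quad\|\na y\|_{L^q(Q_T)}\le C\big(\|y(0)\|_{C^2}+\|F\|_{L^q(Q_T)}+\|h\|_{L^r(Q_T)}\big).\label{h2}
\end{align}
For \eqref{h1} see \cite[Chapter IV]{LSU}. In \eqref{h2}, the contribution of $F$ is handled by \eqref{h1}. That of $h$ is handled by Young's inequality, because the gradient of the heat kernel belongs to $L^m(Q_{T_0})$ for $m<5/4$.

\begin{lemma}\label{l-grad}
Let $0<a\le1/2$, $1<r\le q<\infty$ and $1/r<1/q+1/5$. Set
\[
N=w|\na v|+\te w+|z|w^2 .
\]
Then
\begin{equation}\label{grad}
\|\rho^a\na V\|_{L^q(Q_T)}\le C\Big(1+\|\rho^a(\te+w^2)\|_{L^q(Q_T)}+\|\rho^aN\|_{L^r(Q_T)}\Big).
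\end{equation}
\end{lemma}

\begin{proof}
Put $f=\rho^a$ and $y=fv$. By \eqref{nondiv},
\begin{equation}\label{feq}
f_t-\Delta f=af\big((1-a)|z|^2-v\cdot z-\dv v\big).
\end{equation}
Combining this with $\eqref{nondiv}_2$ and $\na f=afz$, we get
\begin{equation}\label{yeq}
y_t-\Delta y=-\na(f\te)+h,
\end{equation}
where
\[
h=f\big(2(1-a)z-v\big)\cdot\na v-(1-a)f\te z+afv\big((1-a)|z|^2-v\cdot z-\dv v\big).
\]
In particular, $|h|\le CfN$. Since $|\na y-f\na v|\le fw^2$, estimate \eqref{h2} bounds $f\na v$ by the right side of \eqref{grad}. Then \eqref{h1} and \eqref{feq} give the same bound for $\na^2f$. Finally, $af\na z=\na^2f-a^2fz\otimes z$.
\end{proof}

We can now run the main iteration.

\begin{lemma}\label{l-all}
For every $p\in[2,\infty)$,
\begin{equation}\label{all}
\|\te\|_{L^p(Q_T)}+\sup_{0\le t\le T}\|w\|_{p,\rho}\le C .
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma>2$, consider the estimate
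\begin{equation}\tag{$H_\sigma$}
\sup_{0\le t\le T}\int\rho\te^{\sigma-1}dx+\int_0^T\|\te\|_{L^{3\sigma}}^\sigma dt\le C .
\end{equation}
We will often use that $\rho^{q/2}\le C\rho$ for $q\ge2$, by Lemma \ref{l-up}.

\emph{Step 1. If $\sqrt\rho\,\na V$ and $\sqrt\rho\,\te$ are bounded in $L^\sigma(Q_T)$, then $(H_\sigma)$ holds.}
The hypothesis says that the function $g$ of \eqref{src} is bounded in $L^{\sigma/2}(Q_T)$. Multiply $\eqref{div}_3$ by $\te^{\sigma-2}$ and use \eqref{k2}, \eqref{src} and \eqref{poi}. The left side of $(H_\sigma)$ is then bounded by
\[
C+C\int_0^T\!\!\int g\te^{\sigma-2}dxdt\le C+C\|g\|_{L^{\sigma/2}(Q_T)}\|\te\|_{L^\sigma(Q_T)}^{\sigma-2}.
\]
The last term is absorbed by Young's inequality.

\emph{Step 2. $(H_{5/2})$ holds.}
We apply \eqref{grad} with $a=1/2$, $q=5/2$ and $r=2$. By \eqref{five}, $\sqrt\rho(\te+w^2)$ is bounded in $L^{5/2}(Q_T)$. Next,
\[
\int\rho w^2\big(|\na v|^2+\te^2\big)dx\le\int\rho w^3|\na V|^2dx+\|\te\|_{5,\rho}^2\|w\|_{10/3,\rho}^2 .
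\]
Since $\rho z=\na\rho$, an integration by parts gives
\[
\int\rho|z|^2w^4dx=-\int\rho\dv(w^4z)dx\le C\int\rho w^4|\na V|dx\le C\int\rho\big(w^3|\na V|^2+w^5\big)dx .
\]
So $\sqrt\rho N$ is bounded in $L^2(Q_T)$ by \eqref{five}. Hence $\sqrt\rho\,\na V$ is bounded in $L^{5/2}(Q_T)$, and Step 1 applies.

\emph{Step 3. $(H_\sigma)$ implies $(H_{4\sigma/3})$.}
Assume $(H_\sigma)$, and put $q=4\sigma/3$. As $\sigma>2$ and $\rho\le C$, estimate \eqref{mom2} holds with $p=3\sigma$:
\begin{equation}\label{s3}
\sup_{0\le t\le T}\int\rho w^{3\sigma}dx+\int_0^T\!\!\int\rho w^{3\sigma-2}|\na V|^2dxdt\le C .
\end{equation}
By H\"older's inequality,
\[
\int\rho\te^{(5\sigma-2)/3}dx\le\Big(\int\rho\te^{\sigma-1}dx\Big)^{2/3}\|\te\|_{3\sigma,\rho}^\sigma .
\]
Since $q\le(5\sigma-2)/3$ and $2q\le3\sigma$, it follows that
\begin{equation}\label{s4}
\|\sqrt\rho(\te+w^2)\|_{L^q(Q_T)}\le C .
\end{equation}

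Define $r$ by $1/r=1/q+1/(3\sigma)$. Then $r=12\sigma/13\in(1,\sigma)$ and $1/r<1/q+1/5$. By $(H_\sigma)$ and \eqref{s3},
\[
\|\sqrt\rho(\te w+w^3)\|_{L^\sigma(Q_T)}^\sigma\le C\int_0^T\Big(\|\te\|_{3\sigma,\rho}^\sigma\|w\|_{3\sigma/2,\rho}^\sigma+\|w\|_{3\sigma,\rho}^{3\sigma}\Big)dt\le C .
\]
For the remaining term of $N$, let $j=3\sigma/2-1>2$ and write
\[
\sqrt\rho\,w|\na v|=\big(\sqrt\rho|\na v|\big)^{1-1/j}\big(\sqrt\rho\,w^j|\na v|\big)^{1/j}.
\]
By \eqref{s3}, $\sqrt\rho\,w^j|\na v|$ is bounded in $L^2(Q_T)$. Moreover,
\[
\frac{1-1/j}q+\frac1{2j}=\frac1q+\frac{2\sigma-3}{2\sigma(3\sigma-2)}\le\frac1r .
\]
Therefore \eqref{grad} with $a=1/2$, together with \eqref{s4}, gives
\[
\|\sqrt\rho\,\na V\|_{L^q(Q_T)}\le C+C\|\sqrt\rho\,\na V\|_{L^q(Q_T)}^{1-1/j}.
\]
This norm is finite because the solution is classical. It is thus at most $C$, and Step 1 yields $(H_q)$.

By Steps 2 and 3, $(H_\sigma)$ and \eqref{s3} hold for arbitrarily large $\sigma$. This proves \eqref{all}.
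\end{proof}

With all moments available, the weight on $\na V$ can be lowered.

\begin{lemma}\label{l-quarter}
For every $q<\infty$, we have $\|\rho^{1/4}\na V\|_{L^q(Q_T)}\le C$.
\end{lemma}

\begin{proof}
Given $a>0$ and $q<\infty$, apply \eqref{all} with $p\ge\max\{2,q,1/a\}$. Since $\rho\le C$, we see that $\rho^aw$ is bounded in $L^q(Q_T)$. By H\"older's inequality and \eqref{all},
\begin{equation}\label{free}
\|\rho^a(\te w+w^3)\|_{L^q(Q_T)}\le C\qquad\text{for all }a>0,\ q<\infty .
\end{equation}
Take $f=\rho^{1/16}$ in \eqref{yeq} and multiply by $y=fv$. Using $|h|\le CfN$ and $f|\na v|\le|\na y|+fw^2$, we find
\[
\frac d{dt}\|y\|_{L^2}^2+\|\na y\|_{L^2}^2\le C\int f^2(\te^2+w^4)dx .
\]
By \eqref{free}, $\rho^{1/16}\na v$ is therefore bounded in $L^2(Q_T)$.

Suppose that $\rho^a\na v$ is bounded in $L^{q_1}(Q_T)$, where $a\le3/16$ and $q_1\ge2$. By \eqref{free} and H\"older's inequality, $\rho^{a+1/16}N$ is bounded in $L^r(Q_T)$ for every $r<q_1$. Lemma \ref{l-grad} then bounds $\rho^{a+1/16}\na V$ in $L^{q_2}(Q_T)$, provided that $q_1\le q_2<\infty$ and $1/q_1<1/q_2+1/5$. We use this three times, passing through the pairs
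\[
(a,q)=\Big(\frac1{16},2\Big),\quad\Big(\frac18,3\Big),\quad\Big(\frac3{16},6\Big),\quad\Big(\frac14,q\Big),
\]
where the last $q\ge6$ is arbitrary.
\end{proof}

The temperature can now be bounded by De Giorgi's method, although no lower bound on the density is known yet.

\begin{lemma}\label{l-temp}
We have $\te\le C$ on $Q_T$.
\end{lemma}

\begin{proof}
Write $g=\sqrt\rho\,g_1$, where $g_1=(\rho^{1/4}|\na V|)^2+\sqrt\rho\,\te^2$. By Lemmas \ref{l-all} and \ref{l-quarter}, $\|g_1\|_{L^{10}(Q_T)}\le C$. For $\ell\ge\ell_0:=\max\te_0$, set
\[
\te_\ell=(\te-\ell)_+,\qquad m(\ell)=|\{(x,t)\in Q_T:\te>\ell\}|,\qquad
J_\ell=\sup_{0\le t\le T}\|\te_\ell\|_{2,\rho}^2+\int_0^T\|\te_\ell\|_{L^6}^2dt .
\]
Since $\rho\le C$, interpolation between $L^\infty(0,T;L^2)$ and $L^2(0,T;L^6)$ gives
\[
\|\sqrt\rho\,\te_\ell\|_{L^{10/3}(Q_T)}\le CJ_\ell^{1/2}.
\]
Multiply $\eqref{div}_3$ by $\te_\ell$, and use $k\ge k_1\te_*$, \eqref{src} and \eqref{poi}. We obtain
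\[
J_\ell\le C\int_0^T\!\!\int g_1\sqrt\rho\,\te_\ell\,dxdt\le C\|g_1\|_{L^{10}(Q_T)}J_\ell^{1/2}m(\ell)^{3/5}.
\]
Hence, for $\ell'>\ell\ge\ell_0$,
\[
(\ell'-\ell)^2m(\ell')\le\|\te_\ell\|_{L^2(Q_T)}^2\le J_\ell\le Cm(\ell)^{6/5}.
\]
As $6/5>1$ and $m(\ell_0)\le T_0$, Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KiS} gives $m(\ell_0+C)=0$.
\end{proof}

It remains to exclude vacuum.

\begin{lemma}\label{l-low}
We have $\rho\ge C^{-1}$ on $Q_T$.
\end{lemma}

\begin{proof}
For $p\ge2$ we have $\|\phi\|_{p,\rho}\le(1+M)\|\phi\|_{L^\infty}$. Hence \eqref{zp} and Lemma \ref{l-temp} give a constant $K\ge1$, independent of $p$ and $T$, such that
\[
\sup_{0\le t\le T}\|z\|_{p,\rho}\le Kp\qquad\text{for all }p\ge2 .
\]
Fix $t$. Since $|\Omega|=1$, \eqref{root} shows that $\|\na\rho^{1/p}\|_{L^6}\le K$ for all $p\ge6$. By Morrey's inequality,
\begin{equation}\label{mor}
|\rho^{1/p}(x)-\rho^{1/p}(x')|\le C_*K\,\mathrm{dist}(x,x')^{1/2}\qquad(p\ge6),
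\end{equation}
with an absolute constant $C_*$. Define $r_0$ by $C_*Kr_0^{1/2}=e^{-1}-e^{-2}$, and let
\[
L(x)=\max\{6,-\log\rho(x)\}.
\]
Given $x$, choose $p=L(x)$. Then $\rho^{1/p}(x)\ge e^{-1}$. If $\mathrm{dist}(x,x')\le r_0$, then \eqref{mor} gives $\rho^{1/p}(x')\ge e^{-2}$, and so
\[
L(x')\le2L(x).
\]
There is a point at which $\rho=M$, and every point of $\Omega$ is reached from it in at most $1+1/r_0$ steps of length at most $r_0$. Therefore $L\le2^{1+1/r_0}\max\{6,-\log M\}$ on $\Omega$.
\end{proof}

\section{Higher order estimates}

By Section 2, for every $q<\infty$,
\begin{equation}\label{sum}
C^{-1}\le\rho\le C,\qquad C^{-1}\le\te\le C,\qquad\|V\|_{L^q(Q_T)}+\|\na V\|_{L^q(Q_T)}\le C .
\end{equation}
The system is now uniformly parabolic, and linear theory gives the remaining bounds.

\begin{lemma}\label{l-high}
We have $\|(\log\rho,V,\te)\|_{C^{2+\alpha,1+\alpha/2}(\overline{Q_T})}\le C$.
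\end{lemma}

\begin{proof}
By $\eqref{nondiv}_1$, \eqref{h1} and \eqref{sum}, $\log\rho$ is bounded in $W^{2,1}_q(Q_T)$ for every $q<\infty$. In particular it is bounded in a H\"older space.

Let $A=k(\rho,\te)/(c_v\rho)$, so that $C^{-1}\le A\le C$. The temperature solves
\[
\te_t-\dv(A\na\te)+(u-Az)\cdot\na\te=c_v^{-1}\big(2|\D u|^2-\te\dv u\big).
\]
The drift and the right side are bounded in every $L^q(Q_T)$, and $\te$ is bounded. The De Giorgi--Nash estimate \cite[Chapter III, Theorem 10.1]{LSU} bounds $\te$ in $C^{\delta,\delta/2}(\overline{Q_T})$ for some $\delta>0$. Thus $A$ is uniformly H\"older continuous.

In non-divergence form the equation is
\begin{equation}\label{tnd}
\te_t-A\Delta\te=\frac{k_\te|\na\te|^2+\rho k_\rho\,z\cdot\na\te}{c_v\rho}-u\cdot\na\te+\frac{2|\D u|^2-\te\dv u}{c_v}.
\end{equation}
Its right side is at most $C(|\na\te|^2+w^2+|\na V|^2)$ in absolute value. The $L^q$ estimate for equations with continuous coefficients \cite[Chapter IV, Theorem 9.1]{LSU} gives
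\begin{equation}\label{w2q}
\|\te\|_{W^{2,1}_q(Q_T)}\le C+C\|\na\te\|_{L^{2q}(Q_T)}^2 .
\end{equation}
At each time, write $\te=\te_1+\te_2$, where $\te_1$ is the spatial mollification of $\te$ at scale $\eta$. Then $|\na\te_1|\le C/\eta$ and $|\te_2|\le C\eta^\delta$. The Gagliardo--Nirenberg inequality $\|\na\te_2\|_{L^{2q}}^2\le C\|\te_2\|_{L^\infty}\|\na^2\te_2\|_{L^q}$ yields
\[
\|\na\te\|_{L^{2q}}^2\le C\eta^\delta\|\na^2\te\|_{L^q}+C\eta^{-2}.
\]
Taking $\eta$ small, we conclude from \eqref{w2q} that $\te$ is bounded in $W^{2,1}_q(Q_T)$ for every $q<\infty$.

Now \eqref{h1} and $\eqref{nondiv}_2$ give the same bound for $v$, and then $\eqref{nondiv}_3$ gives it for $z$. With $q$ large, it follows that $\log\rho$, $V$, $\te$ and their gradients are bounded in $C^{\alpha,\alpha/2}(\overline{Q_T})$. We finish by applying the Schauder estimate \cite[Chapter IV, Theorem 5.1]{LSU} to $\eqref{nondiv}_1$, $\eqref{nondiv}_2$ and \eqref{tnd}, and after that to $\eqref{nondiv}_3$.
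\end{proof}

\section{Proof of Theorem \ref{th1}}

Regard \eqref{nondiv} and \eqref{tnd}, with $u=v-z$, as a system for four independent unknowns $\log\rho$, $v$, $z$, $\te$. The initial values are $\log\rho_0$, $u_0+\na\log\rho_0$, $\na\log\rho_0$ and $\te_0$. The right sides are smooth functions of the unknowns and their first derivatives. The principal part is triangular: its diagonal entries are $\p_t-\Delta$ and $\p_t-A\Delta$, and its only other entry is $\na\dv v$ in the equation for $z$.

The Schauder estimates and the contraction principle therefore give a unique local solution in $C^{2+\alpha,1+\alpha/2}$ with $\te>0$. The existence time depends only on the $C^{2+\alpha}$ norms of the four initial values and on $\min\te_0$. The difference $z-\na\log\rho$ solves the heat equation with zero initial value, so it vanishes. Reversing the derivation of \eqref{nondiv}, we see that $(\rho,v-z,\te)$ is a classical solution of \eqref{sys}, \eqref{ini}. Conversely, every classical solution arises in this way, which gives uniqueness.

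Let $T^*$ be the maximal existence time, and suppose that $T^*<\infty$. Apply \eqref{sum} and Lemma \ref{l-high} with $T_0=T^*$. The $C^{2+\alpha}$ norm of $(\log\rho,v,z,\te)(t)$ and the number $1/\min\te(t)$ are then bounded uniformly for $t<T^*$. Restarting the local solution at a time close to $T^*$ extends it beyond $T^*$, a contradiction. Hence $T^*=\infty$. Smoothness for $t>0$ follows by repeated use of the interior Schauder estimates, in the same order as in Lemma \ref{l-high}. \qed

\section{Proof of Theorem \ref{th2}}

We keep the normalization $\nu=\kappa=R=1$. After a Galilean transformation we may assume $\bar u=0$. Conservation of momentum and \eqref{en} then give, with $\varphi=\te-\bar\te$,
\begin{equation}\label{means}
\int\rho V\,dx=0,\qquad c_v\int\rho\varphi\,dx=-\frac12\int\rho(|u|^2+|z|^2)dx .
\end{equation}
In this section all constants are independent of time. Set
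\[
X(t)=\|V\|_{H^1}^2+\|\varphi\|_{L^2}^2 .
\]
We first show that $X$ is arbitrarily small at some times.

\begin{lemma}\label{l-small}
We have $\liminf_{t\to\infty}X(t)=0$.
\end{lemma}

\begin{proof}
Since $k\ge k_0\te$, Lemma \ref{l-t1} holds with $k_1=k_0$ for every $T$. Using it with $\beta=7/4$, and then \eqref{mom} with $p=2$, we obtain
\begin{equation}\label{lin}
\int_0^T\!\!\int\rho\big(\te^{9/4}+|\na V|^2\big)dxdt\le CT\qquad(T\ge1).
\end{equation}
An integration by parts gives $\int\rho|z|^4dx\le C\int\rho|\na z|^2dx$. Hence, as in \cite{Ju},
\begin{equation}\label{jun}
\|\na^2\sqrt\rho\|_{L^2}^2\le C\int\rho|\na z|^2dx .
\end{equation}
Since $\|\na\rho\|_{L^2}\le2\|\sqrt\rho\|_{L^6}\|\na\sqrt\rho\|_{L^3}\le C\|\na^2\sqrt\rho\|_{L^2}$, we also have $\int_0^T\|\na\rho\|_{L^2}^2dt\le CT$.

Dividing $\eqref{div}_3$ by $\te$ gives the entropy identity
\begin{equation}\label{entr}
\frac d{dt}\int\rho(c_v\log\te-\log\rho)dx=\int\Big(\frac{k|\na\te|^2}{\te^2}+\frac{2\rho|\D u|^2}\te\Big)dx=:S(t).
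\end{equation}
The integral on the left is bounded above by \eqref{en}. Thus $\int_0^\infty S\,dt\le C$. Note also that $\int\te^{-1}|\na\te|^2dx\le CS$.

Multiplying $\eqref{div}_1$ by $v$ gives
\begin{equation}\label{ven}
\frac12\frac d{dt}\int\rho|v|^2dx+\int\rho|\na v|^2dx=\int\rho\te\dv v\,dx .
\end{equation}
For $L\ge1$, let $\vartheta=\min\{\te,L\}$. We split the right side of \eqref{ven} into three terms, and estimate them as follows:
\begin{align*}
\int\rho\vartheta\dv u\,dx&\le CL\Big(\int\rho\te\,dx\Big)^{1/2}S^{1/2}\le CLS^{1/2},\\
\int\rho\vartheta\dv z\,dx&=-\int\rho\vartheta|z|^2dx-\int\na\rho\cdot\na\vartheta\,dx\le CL^{1/2}\|\na\rho\|_{L^2}S^{1/2},\\
\int\rho(\te-\vartheta)\dv v\,dx&\le\frac12\int\rho|\na v|^2dx+CL^{-1/4}\int\rho\te^{9/4}dx .
\end{align*}
Integrating in time and using \eqref{lin}, we get
\[
\int_0^T\!\!\int\rho|\na v|^2dxdt\le C+CLT^{1/2}+CL^{-1/4}T .
\]
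Multiplying $\eqref{div}_2$ by $z$ shows that $\int_0^T\!\int\rho|\na z|^2dxdt$ obeys the same bound. Divide by $T$, let $T\to\infty$, and then let $L\to\infty$. The time average of $\int\rho|\na V|^2dx+S$ tends to zero. So this quantity tends to zero along a sequence $t_n\to\infty$.

By \eqref{jun} and the conservation of mass, $\rho(t_n)\to M$ uniformly. Hence $\na V(t_n)\to0$ in $L^2$, and $V(t_n)\to0$ in $H^1$ by \eqref{means}. Moreover $\na\sqrt{\te(t_n)}\to0$ in $L^2$, so $\sqrt{\te(t_n)}$ differs from its mean by a function tending to zero in $L^6$. By \eqref{means}, this mean tends to $\bar\te^{1/2}$. Thus $\varphi(t_n)\to0$ in $L^2$.
\end{proof}

Once $X$ is small, it decays.

\begin{lemma}\label{l-decay}
There are $\eta,\lambda,C>0$ such that $X(t_0)\le\eta$ implies $X(t)\le CX(t_0)e^{-2\lambda(t-t_0)}$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
Let $Y=\|V\|_{H^2}^2+\|\varphi\|_{H^1}^2\ge X$. The oscillation of $\log\rho$ is at most $C\|z\|_{H^1}$. So there is $\eta_0\in(0,1)$ such that $M/2\le\rho\le2M$ whenever $X\le\eta_0$. We work at such times. By \eqref{means} and Poincar\'e's inequality,
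\begin{equation}\label{po2}
\|V\|_{L^2}\le C\|\na V\|_{L^2},\qquad\|\varphi\|_{L^2}^2\le C\|\na\varphi\|_{L^2}^2+CXY .
\end{equation}
The quantity $\Pi=\bar\te\int\rho\log(\rho/M)dx$ satisfies $0\le\Pi\le C\|z\|_{L^2}^2$ and $\Pi'=-\bar\te\int\rho\dv u\,dx$. Define
\[
E_1=\frac12\int\rho\Big(|u|^2+|z|^2+\frac{c_v}{\bar\te}\varphi^2\Big)dx+\Pi,\qquad
E_2=\frac12\int\rho|v|^2dx+\Pi,\qquad E_3=\frac12\|\na V\|_{L^2}^2 .
\]

Add \eqref{kin}, the identity for $\Pi'$, and the integral of $\eqref{div}_3$ against $\varphi/\bar\te$. The terms $\int\rho\varphi\dv u\,dx$ cancel. Using $k\ge k_0$ and $2\|\D u\|_{L^2}^2\ge\|\na u\|_{L^2}^2$, we get
\begin{align*}
E_1'+c\big(\|\na u\|_{L^2}^2+\|\na\varphi\|_{L^2}^2\big)
&\le C\|\na u\|_{L^2}\|\varphi\|_{L^4}^2+C\|\varphi\|_{L^2}\|\na u\|_{L^4}^2\le CX^{1/2}Y .
\end{align*}
By \eqref{ven},
\[
E_2'+\int\rho|\na v|^2dx+\bar\te\int\rho|z|^2dx=\int\rho\varphi\dv v\,dx,
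\]
and hence, by \eqref{po2},
\[
E_2'+c\|\na v\|_{L^2}^2\le C\|\na\varphi\|_{L^2}^2+CXY .
\]
Finally, multiply $\eqref{nondiv}_2$ by $-\Delta v$ and $\eqref{nondiv}_3$ by $-\Delta z$. We use $\|\na\dv v\|_{L^2}\le\|\Delta v\|_{L^2}$ and
\[
\||V||\na V|\|_{L^2}^2+\|\varphi z\|_{L^2}^2\le\|V\|_{L^6}^2\big(\|\na V\|_{L^3}^2+\|\varphi\|_{L^3}^2\big)\le CXY
\]
to obtain
\[
E_3'+c\|\na^2V\|_{L^2}^2\le C\big(\|\na\varphi\|_{L^2}^2+\|z\|_{L^2}^2\big)+CXY .
\]

Since $z=v-u$ has mean zero, $\|z\|_{H^1}^2\le C(\|\na u\|_{L^2}^2+\|\na v\|_{L^2}^2)$. For a small fixed $\ve>0$, the functional $\mathcal E=E_1+\ve E_2+\ve^2E_3$ therefore satisfies
\[
C^{-1}X\le\mathcal E\le CX,\qquad\mathcal E'+cY\le CX^{1/2}Y .
\]
After decreasing $\eta_0$, we have $\mathcal E'+2\lambda\mathcal E\le0$ for some $\lambda>0$, as long as $X\le\eta_0$. If $\eta$ is sufficiently small compared with $\eta_0$, a continuity argument shows that $X\le\eta_0$ for all $t\ge t_0$. The lemma follows.
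\end{proof}

By Lemma \ref{l-small}, there is a time $t_0$ with $X(t_0)\le\eta$. For $t\ge t_0$, Lemma \ref{l-decay} gives $M/2\le\rho\le2M$ and the exponential decay of $X$. Since $u=v-z$, $\na\rho=\rho z$ and $\na^2\rho=\rho(\na z+z\otimes z)$, we obtain
\[
\|\rho-M\|_{H^2}+\|u\|_{H^1}+\|\te-\bar\te\|_{L^2}\le CX^{1/2}\le Ce^{-\lambda t}\qquad(t\ge t_0).
\]
On $[0,t_0]$ the required bounds follow from Theorem \ref{th1}. This proves Theorem \ref{th2}. \qed

\begin{thebibliography}{99}\small

\bibitem{AS} P. Antonelli, S. Spirito, Global existence of finite energy weak solutions of quantum Navier--Stokes equations, Arch. Ration. Mech. Anal. 225 (2017), 1161--1199.

\bibitem{BKR} V. I. Bogachev, N. V. Krylov, M. R\"ockner, On regularity of transition probabilities and invariant measures of singular diffusions under minimal conditions, Comm. Partial Differential Equations 26 (2001), 2037--2080.

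\bibitem{BD03} D. Bresch, B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, Comm. Math. Phys. 238 (2003), 211--223.

\bibitem{BD07} D. Bresch, B. Desjardins, On the existence of global weak solutions to the Navier--Stokes equations for viscous compressible and heat conducting fluids, J. Math. Pures Appl. 87 (2007), 57--90.

\bibitem{BM} S. Brull, F. M\'ehats, Derivation of viscous correction terms for the isothermal quantum Euler model, Z. Angew. Math. Mech. 90 (2010), 219--230.

\bibitem{CHZ} Z. Chen, L. He, H. Zhao, Global smooth solutions to the nonisothermal compressible fluid models of Korteweg type with large initial data, Z. Angew. Math. Phys. 68 (2017), Art. 79.

\bibitem{DS} J. E. Dunn, J. Serrin, On the thermomechanics of interstitial working, Arch. Ration. Mech. Anal. 88 (1985), 95--133.

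\bibitem{Fe} E. Feireisl, Dynamics of Viscous Compressible Fluids, Oxford University Press, 2004.

\bibitem{GHL} Y. Gu, X. Huang, M. Lei, Large data global strong solutions to the quantum Navier--Stokes equations with degenerate viscosity, arXiv:2610.36480.

\bibitem{GHMZ} Y. Gu, X. Huang, W. Meng, H. Zhou, Global-in-time strong solutions for the 2D and 3D generalized compressible Navier--Stokes--Korteweg system with arbitrarily large initial data, arXiv:2603.11762.

\bibitem{Ha09} B. Haspot, Existence of strong solutions for nonisothermal Korteweg system, Ann. Math. Blaise Pascal 16 (2009), 431--481.

\bibitem{Ha17} B. Haspot, Global strong solution for the Korteweg system with quantum pressure in dimension $N\ge2$, Math. Ann. 367 (2017), 667--700.

\bibitem{HaLi} H. Hattori, D. Li, The existence of global solutions to a fluid dynamic model for materials for Korteweg type, J. Partial Differential Equations 9 (1996), 323--342.

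\bibitem{HGL} X. Huang, Y. Gu, M. Lei, Global strong solutions with large initial data for the Cauchy problem of the multi-dimensional compressible Navier--Stokes--Korteweg system, arXiv:2602.10700.

\bibitem{HL} X. Huang, J. Li, Global classical and weak solutions to the three-dimensional full compressible Navier--Stokes system with vacuum and large oscillations, Arch. Ration. Mech. Anal. 227 (2018), 995--1059.

\bibitem{HM} X. Huang, W. Meng, On the large-time behavior of strong solutions to the generalized compressible Navier--Stokes--Korteweg system in 2D and 3D for arbitrarily large initial data, arXiv:2608.10546.

\bibitem{HMZ} X. Huang, W. Meng, X. Zhang, Global regularity of the multi-dimensional compressible Navier--Stokes--Korteweg system with large initial data, arXiv:2602.00455.

\bibitem{HZ} X. Huang, H. Zhou, Global strong solutions of the three-dimensional quantum Navier--Stokes--Poisson system with large initial data, arXiv:2611.36980.

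\bibitem{Ju} A. J\"ungel, Global weak solutions to compressible Navier--Stokes equations for quantum fluids, SIAM J. Math. Anal. 42 (2010), 1025--1045.

\bibitem{KS} A. V. Kazhikhov, V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, J. Appl. Math. Mech. 41 (1977), 273--282.

\bibitem{KiS} D. Kinderlehrer, G. Stampacchia, An Introduction to Variational Inequalities and Their Applications, Academic Press, 1980.

\bibitem{Ko} M. Kotschote, Strong well-posedness for a Korteweg-type model for the dynamics of a compressible non-isothermal fluid, J. Math. Fluid Mech. 12 (2010), 473--484.

\bibitem{LV} I. Lacroix-Violet, A. Vasseur, Global weak solutions to the compressible quantum Navier--Stokes equation and its semi-classical limit, J. Math. Pures Appl. 114 (2018), 191--210.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and Quasilinear Equations of Parabolic Type, American Mathematical Society, 1968.

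\bibitem{LLZ} J. Li, B. L\"u, H. Zhou, Global strong solution to multi-dimensional compressible quantum Navier--Stokes equation in bounded domains with large initial data, arXiv:2610.34394.

\bibitem{LX} J. Li, Z. Xin, Global existence of weak solutions to the barotropic compressible Navier--Stokes flows with degenerate viscosities, arXiv:1504.06826.

\bibitem{LZZ} B. L\"u, R. Zhang, X. Zhong, Global existence of weak solutions to the compressible quantum Navier--Stokes equations with degenerate viscosity, arXiv:1906.03971.

\bibitem{MN} A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ. 20 (1980), 67--104.

\bibitem{MV} A. Mellet, A. Vasseur, On the barotropic compressible Navier--Stokes equations, Comm. Partial Differential Equations 32 (2007), 431--452.

\bibitem{SW} M. Scheutzow, H. von Weizs\"acker, Which moments of a logarithmic derivative imply quasiinvariance?, Doc. Math. 3 (1998), 261--272.

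\bibitem{VY1} A. Vasseur, C. Yu, Global weak solutions to the compressible quantum Navier--Stokes equations with damping, SIAM J. Math. Anal. 48 (2016), 1489--1511.

\bibitem{VY2} A. Vasseur, C. Yu, Existence of global weak solutions for 3D degenerate compressible Navier--Stokes equations, Invent. Math. 206 (2016), 935--974.

\end{thebibliography}
\end{document}
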